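\documentclass[11pt]{revtex4}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\begin{document}

\title{Asymptotically flat and (A)dS dilaton black holes for arbitrary nonlinear electrodynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The dilaton black holes found by Sheykhi and Hajkhalili in exponential electrodynamics are neither asymptotically flat nor (A)dS. We construct exact dilaton black holes that do have these asymptotics, for an arbitrary nonlinear electrodynamics, any dilaton coupling $\alpha>0$ and any spacetime dimension from four upward. The mass and the charge are independent integration constants. The construction rests on a particular coupling of the dilaton to the nonlinear terms. In four dimensions we prove that this coupling is forced, by finding all analytic theories that admit such a family within the ansatz used by those authors. Their solution is a scaling limit of the new family, and the known dilaton--Euler--Heisenberg black hole is a quartic special case. We obtain the electric potential in closed form and prove the first law and a Smarr-type formula analytically. Finally, we show that a four-dimensional black hole of the family has a growing radial mode if and only if, at fixed electric charge, its mass increases with the magnitude of its dilaton charge.
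\end{abstract}

\maketitle

\section{Introduction}

Nonlinear electrodynamics was introduced by Born and Infeld to soften the field of a point charge \cite{BI}. Logarithmic \cite{Soleng} and exponential \cite{Hendi} Lagrangians were later proposed with the same aim. In Einstein gravity the static charged black hole of any such theory is found by one quadrature. With a dilaton the equations no longer decouple, and exact solutions are rare.

Sheykhi and Hajkhalili \cite{SH} considered the Lagrangian
\begin{equation}\label{LSH}
L=-V(\Phi)+4\beta^2e^{2\alpha\Phi}\left[\exp\left(-\frac{e^{-4\alpha\Phi}F^2}{4\beta^2}\right)-1\right],
\end{equation}
with two Liouville terms in $V$. They obtained exact black holes by taking the areal radius to be $re^{\alpha\Phi}$, and checked the first law numerically. Their solution has a higher-dimensional extension \cite{SK}, and there are related Born--Infeld solutions \cite{Yaz,SRM}. None of these spacetimes is asymptotically flat or (A)dS.

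For a Maxwell field the same ansatz gives the asymptotically flat black hole of Gibbons and Maeda and of Garfinkle, Horowitz and Strominger (GHS) \cite{GM,GHS}. It also gives the (A)dS extension of Gao and Zhang \cite{GZ}. The potential of that extension comes from a superpotential \cite{Lu}, and a second admissible potential was found in \cite{Ana,AAM,FLW}.

Much less is known for a nonlinear field. Solutions with scalar hair exist for a few particular Lagrangians \cite{BGV,Tah,Kar}. Asymptotically (A)dS metrics for (\ref{LSH}) and its Born--Infeld and logarithmic analogues were proposed in \cite{HS}, but we show below that they do not solve the field equations. The closest result to ours is that of Bakopoulos \emph{et al.} \cite{Bak}. At $\alpha=1$ they found an exact magnetic black hole by multiplying a quartic Euler--Heisenberg term by $3\cosh2\Phi+2$. They also discussed (A)dS asymptotics and other Maxwell couplings in that quartic model. Their solution is the basis of much recent work \cite{Li,Chen,Zhang}. To our knowledge, no construction has been given for a general nonlinear Lagrangian.

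Here we give one. We take from \cite{Ana,FLW} the strategy of fixing the dilaton profile first, and from \cite{Lu} the superpotential. The new step is to replace the cosmological constant in those solutions by an arbitrary function of the electric displacement. The resulting coupling differs from (\ref{LSH}) in the way the dilaton enters the nonlinear terms, and we prove that within the ansatz this change cannot be avoided.

Section \ref{Field} contains the solutions, the classification of the couplings and the extension to higher dimensions. Section \ref{Pro} treats limits, examples and horizons. Thermodynamics is the subject of Sec.~\ref{Therm} and radial stability that of Sec.~\ref{Stab}. We close with a few remarks.

\section{Basic equations and solutions}\label{Field}

We consider the action
\begin{equation}\label{Act}
S=\frac1{16\pi}\int d^4x\sqrt{-g}\left[\mathcal R-2(\partial\Phi)^2+L(F^2,\Phi)\right],
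\end{equation}
where $L$ includes the dilaton potential. For an electric field $F^2=-2E^2$. The displacement $D$ and the energy function $U$ are defined by
\begin{equation}\label{Leg}
D=\tfrac14\,\partial_EL,\qquad U(\Phi,D)=2ED-\tfrac12L,\qquad\text{so that}\qquad E=\tfrac12U_D .
\end{equation}
Subscripts $\Phi$, $D$, $\rho$ and $t$ denote partial derivatives.

We specify a theory by its function $U$, which is even in $D$. Any such function defines a covariant theory through the first-order Lagrangian $-2P^{\mu\nu}F_{\mu\nu}-2U$, with $D^2=-\frac12P_{\mu\nu}P^{\mu\nu}$ \cite{Pleb}. This is equivalent to (\ref{Act}) wherever $E(D)$ is invertible. For example, (\ref{LSH}) corresponds to $U=\frac12V+e^{2\alpha\Phi}h_{\rm exp}(D)$, where
\begin{equation}\label{hexp}
h_{\rm exp}=2\beta^2\left[1+(w-1)e^{w/2}\right]=D^2-\frac{D^4}{4\beta^2}+\cdots,\qquad w\ge0,\quad we^w=\frac{D^2}{\beta^2}.
\end{equation}

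The metric is written as
\begin{equation}\label{metric}
ds^2=-f(r)dt^2+\frac{dr^2}{f(r)}+\rho^2(r)\,d\Omega_k^2,
\end{equation}
where $d\Omega_k^2$ is a compact surface of curvature $k=1,0,-1$. The Gauss law gives $D=q/\rho^2$. The matter described by $U$ contributes $\mathrm{diag}(-U,-U,DU_D-U,DU_D-U)$ to the mixed Einstein tensor. With a prime for $d/dr$, the field equations are
\begin{align}
\rho''+\rho\,\Phi'^2&=0,\label{E1}\\
(f\rho\rho')'&=k-\rho^2U,\label{E2}\\
\left[\rho^4(f/\rho^2)'\right]'&=-2k+2\rho^2DU_D,\label{E3}\\
(\rho^2f\Phi')'&=\tfrac12\rho^2U_\Phi .\label{E4}
\end{align}
Suppose (\ref{E1}) and (\ref{E2}) hold. Differentiating (\ref{E2}) shows that $\rho'$ times the residual of (\ref{E3}) equals $2\rho\Phi'$ times the residual of (\ref{E4}). These two equations are therefore equivalent when $\rho'\Phi'\neq0$.

A purely magnetic field $B=q/\rho^2$ obeys the same equations with $D$ replaced by $B$ and $L=-2U(\Phi,B)$, where $B^2=F^2/2$. Each four-dimensional result below thus has a magnetic version.

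Fix $\alpha>0$ and put
\begin{equation}
\sigma=\frac{\alpha}{1+\alpha^2},\qquad \gamma=\frac{2\alpha^2}{1+\alpha^2},\qquad x=e^{\Phi/\sigma}.
\end{equation}
With the ansatz $\rho=re^{\alpha\Phi}$, Eq.~(\ref{E1}) becomes $(r^2x')'=0$. The solution of \cite{SH} has $x\propto1/r$. We take the branch on which $\Phi\to0$ at infinity,
\begin{equation}\label{ans}
x=1-\frac br,\qquad \Phi=\sigma\ln x,\qquad \rho=r\,x^{\gamma/2},\qquad r>\max(b,0).
\end{equation}
The constant $b\ne0$ measures the dilaton charge. Define
\begin{equation}\label{W}
W(\Phi)=\frac{e^{\alpha\Phi}+\alpha^2e^{-\Phi/\alpha}}{1+\alpha^2},\qquad s=r-\frac b{1+\alpha^2}>0 .
\end{equation}
Differentiation of (\ref{ans}) gives
\begin{equation}\label{id}
\rho'=W,\qquad \rho\Phi'=-W_\Phi,\qquad \rho\rho'=s\,x^{\gamma-1},\qquad \rho^2\Phi'=\sigma b\,x^{\gamma-1}.
\end{equation}

Now let $h(D)$ be any smooth even function, and set $\Lambda=h(0)$. We associate with it the even function
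\begin{equation}\label{m}
m(D)=-\frac\Lambda3+\int_1^\infty\tau^2\left[h(D/\tau^2)-\Lambda\right]d\tau,\qquad\text{which obeys}\qquad 2Dm_D-3m=h.
\end{equation}
We also need two functions of the dilaton alone,
\begin{equation}
J=\int_x^1(1-\tau)^2\tau^{-2\gamma}d\tau,\qquad
U_0=(3W^2-W_\Phi^2)J-W(1-x)^3x^{-3\gamma/2}.
\end{equation}

\begin{theorem}\label{T1}
For arbitrary $h$ and arbitrary constants $\lambda$ and $\kappa$, consider the theory
\begin{equation}\label{U}
U=W^2h(D)+W_\Phi^2\,m(D)+\lambda e^{2\alpha\Phi}D^2+\kappa U_0(\Phi).
\end{equation}
For every $b\neq0$ and every $q$, it is solved by (\ref{metric}) and (\ref{ans}) with
\begin{align}
f&=\left(k-\frac{r_0}r\right)x^{1-\gamma}+\rho^2\left[m\!\left(\frac q{\rho^2}\right)-\kappa J\right],\qquad r_0=\frac{(1+\alpha^2)\lambda q^2}{b},\label{f}\\
A_t&=\frac{\lambda q}r+\frac12\,\rho\,W\,m_D\!\left(\frac q{\rho^2}\right).\label{At}
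\end{align}
\end{theorem}

\noindent\emph{Proof.} Once $\rho$ and $\Phi$ are fixed, (\ref{E2})--(\ref{E4}) are linear in the triple $(k,f,U)$. We may therefore check four pieces separately, with $k$ assigned to the first.

(i) Take $f=kx^{1-\gamma}$ and $U=0$. By (\ref{id}), $f\rho\rho'=ks$ and $\rho^2f\Phi'=k\sigma b$. Hence (\ref{E2}) and (\ref{E4}) hold.

(ii) Take $f=-r_0x^{1-\gamma}/r$ and $U=\lambda e^{2\alpha\Phi}D^2$, so that $\rho^2U=\lambda q^2/r^2$. Then
\[
(f\rho\rho')'=-(r_0s/r)'=-\lambda q^2/r^2,\qquad (\rho^2f\Phi')'=-(\sigma br_0/r)'=\alpha\lambda q^2/r^2 ,
\]
which are (\ref{E2}) and (\ref{E4}).

(iii) Take $f=\rho^2m$ and $U=W^2h+W_\Phi^2m$. Using $D'=-2WD/\rho$ and the first two relations in (\ref{id}), we find
\begin{align*}
(\rho^3Wm)'&=\rho^2\left[W^2(3m-2Dm_D)-W_\Phi^2m\right]=-\rho^2U,\\
-(\rho^3W_\Phi m)'&=\rho^2\left[WW_\Phi(2Dm_D-3m)+W_\Phi W_{\Phi\Phi}m\right]=\tfrac12\rho^2U_\Phi .
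\end{align*}
These are again (\ref{E2}) and (\ref{E4}).

(iv) Take $f=-\rho^2J$ and $U=U_0$. Since $J'=-b^3/\rho^4$, Eq.~(\ref{E3}) holds. Since $b^3/\rho^3=(1-x)^3x^{-3\gamma/2}$, we have $(\rho^3WJ)'=\rho^2U_0$, which is (\ref{E2}).

Finally, $h_D=2Dm_{DD}-m_D$ gives $(\rho Wm_D)'=-W^2h_D-W_\Phi^2m_D$. Hence $F_{tr}=-A_t'=\frac12U_D$, as (\ref{Leg}) requires. $\square$

\medskip
Neither $b$ nor $q$ appears in (\ref{U}), so both are true integration constants. At $\Phi=0$ we have $U=h+\lambda D^2$, which can be any nonlinear electrodynamics.

For constant $h=\Lambda$, the first two terms of (\ref{U}) give the Gao--Zhang potential $V=2\Lambda(W^2-\frac13W_\Phi^2)$. The term $\kappa U_0$ is the second potential of \cite{Ana,FLW}. Thus pieces (i), (ii) and (iv) are known, and the new content is piece (iii) with nonconstant $h$.

We next show that there are no other possibilities.

\begin{theorem}\label{T2}
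Let $U$ be real analytic near $\Phi=D=0$ and even in $D$. Suppose the field equations have solutions of the form (\ref{ans}) at large $r$, for a set of parameters in which $q/b^2$ fills an interval. Then near the origin $U$ has the form (\ref{U}), with unique $h$, $\lambda$ and $\kappa$, and at large $r$ the function $f$ is given by (\ref{f}).
\end{theorem}

\noindent\emph{Proof.} Put $P=fx^{\gamma-1}$. By (\ref{id}), Eqs.~(\ref{E2}) and (\ref{E4}) read $(sP)'=k-\rho^2U$ and $\sigma bP'=\frac12\rho^2U_\Phi$. Eliminating $P'$ gives
\begin{equation}\label{alg}
P=k-\rho^2\left(U+\frac{s\,U_\Phi}{2\sigma b}\right),
\end{equation}
so $U$ determines $f$. Substituting this back yields
\[
\left[\rho^2(2\sigma bU+sU_\Phi)\right]'+\rho^2U_\Phi=0 .
\]
Let $\theta=D\partial_D$ and $\Delta=r(r-b)=s^2+(1-\gamma)bs-\sigma^2b^2$. Then $\rho'/\rho=s/\Delta$, $\Phi'=\sigma b/\Delta$ and $D'=-2sD/\Delta$, and the last equation becomes
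\[
\sigma bs\,U_{\Phi\Phi}+2\left[s^2(2-\theta)+(1-\gamma)bs\right]U_\Phi+4\sigma bs(1-\theta)U=0 .
\]
We divide by $\sigma bs$ and use $s/(\sigma b)=-W/W_\Phi$. All reference to $b$ and $q$ disappears:
\begin{equation}\label{PDE}
U_{\Phi\Phi}+2\left[\frac W{W_\Phi}(\theta-2)+\frac1\alpha-\alpha\right]U_\Phi-4(\theta-1)U=0 .
\end{equation}

Equation (\ref{PDE}) holds along each solution, that is, on the curve $D=(q/b^2)(1-x)^2x^{-\gamma}$ for $x$ close to $1$. After multiplication by $W_\Phi$ its left side is analytic. It therefore vanishes on the whole of each curve within a fixed neighbourhood of the origin. These curves fill an open set, so (\ref{PDE}) holds identically there.

Now expand $U=\sum_{j\ {\rm even}}c_j(\Phi)D^j$. Each $c_j$ obeys the second-order equation (\ref{PDE}) with $\theta=j$. Since $W/W_\Phi=1/\Phi+O(1)$, the point $\Phi=0$ is a regular singular point with exponents $0$ and $5-2j$.

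For $j\geq4$ the second exponent is negative, so the analytic solutions form a space of dimension at most one. By Theorem \ref{T1}, this space is spanned by $(2j-3)W^2+W_\Phi^2$.

For $j=2$, Theorem \ref{T1} supplies the two solutions $W^2+W_\Phi^2$ and $e^{2\alpha\Phi}$. They are independent, because only the first is stationary at $\Phi=0$.

For $j=0$ it supplies $3W^2-W_\Phi^2$ and $U_0$. These are independent too: $U_0(0)=0$, while $U_0\not\equiv0$ by (\ref{alg}) applied to piece (iv).

Thus $c_2$ fixes $\lambda$, $c_0$ fixes $\kappa$, and $h(D)=U(0,D)-\lambda D^2$. With these choices $U$ and (\ref{U}) have the same coefficients $c_j$. By (\ref{alg}), $f$ is then (\ref{f}). $\square$

\medskip
In particular, prescribe the electrodynamics at $\Phi=0$, and require the theory to reduce at weak field to Einstein--Maxwell--dilaton theory with the Gao--Zhang potential. Then $\lambda=1$ and $\kappa=0$, and the coupling is unique.

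Equation (\ref{PDE}) also decides the case considered in \cite{HS}, where $U=\Lambda(W^2-\frac13W_\Phi^2)+e^{2\alpha\Phi}\hat h(D)$. Along any single solution it reduces to
\begin{equation}\label{nogo}
\frac rb\,e^{2\alpha\Phi}\left(D\hat h_D-2\hat h\right)=0 .
\end{equation}
This forces $\hat h\propto D^2$. Hence (\ref{LSH}) and its Born--Infeld and logarithmic analogues, with this potential or with none, have no charged solution of the form (\ref{ans}). The conditions imposed on the integration constants in \cite{HS}, Eqs.~(28), (48) and (64) there, still contain $r$ and cannot be met. As a check, the $\beta^{-2}$ correction to $f$ in \cite{HS} falls off as $r^{-5}$, whereas the source in (\ref{E3}) produces $r^{-6}$ at that order.

The construction extends to $n+2$ dimensions for every $n\ge2$. Take the Lagrangian
\[
\mathcal R-\frac n{n-1}(\partial\Phi)^2-2P^{\mu\nu}F_{\mu\nu}-n(n-1)U
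\]
and the metric
\begin{equation}\label{metn}
ds^2=-f\,dt^2+\frac{dr^2}{(n-1)^2a^{2n-4}f}+a^2d\Omega_{n,k}^2,\qquad a^{n-1}=\rho .
\end{equation}
The Gauss law now gives $D=q/a^n$.

\begin{theorem}\label{T3}
Let $m(D)$ be smooth and even, and put $h=[nDm_D-(n+1)m]/(n-1)$. The theory (\ref{U}) with $\kappa=0$ is solved by (\ref{metn}), (\ref{ans}) and
\begin{equation}
f=\left(k-\frac{r_0}r\right)x^{1-\gamma}+a^2\,m\!\left(\frac q{a^n}\right).
\end{equation}
Every smooth even $h$ arises in this way.
\end{theorem}

\noindent\emph{Proof.} The $tt$ and $rr$ Einstein equations and the dilaton equation are (\ref{E1}) together with
\[
(f\rho\rho')'=k-a^2U,\qquad(\rho^2f\Phi')'=\tfrac12a^2U_\Phi .
\]
The angular equation follows from the Bianchi identity, since $a'\ne0$. Pieces (i) and (ii) are unchanged, because $a^2D^2=q^2/\rho^2$. For $f=a^2m$ we use $(a^2m)'=a^2W(2m-nDm_D)/[(n-1)\rho]$ and obtain
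\[
(a^2m\rho W)'=-a^2(W^2h+W_\Phi^2m),\qquad -(a^2m\rho W_\Phi)'=a^2(WW_\Phi h+W_\Phi W_{\Phi\Phi}m),
\]
as required. Given $h$, one takes
\[
m=(n-1)\left\{-\frac{h(0)}{n+1}+\int_1^\infty\tau^n\left[h(D/\tau^n)-h(0)\right]d\tau\right\}.\qquad\square
\]

At large radius $W\to1$ and $f=m(0)a^2+k+O(a^{1-n})$, so the asymptotics are the standard ones. The rest of the paper concerns four dimensions.

\section{Physical properties of solutions}\label{Pro}

At large areal radius, (\ref{f}) and (\ref{ans}) give
\begin{gather}
f=-\frac\Lambda3\rho^2+k-\frac{2M}\rho+O(\rho^{-2}),\qquad
2M=k(1-\gamma)b+r_0+\frac{\kappa b^3}3,\label{M}\\
\Phi=\frac{\phi_1}\rho+\frac{\phi_2}{\rho^2}+\cdots,\qquad\phi_1=-\sigma b,\qquad\phi_2=\frac{\alpha^2-1}{2\alpha}\,\phi_1^2 .\label{BC}
\end{gather}
Also $g_{\rho\rho}=1/(fW^2)$ with $W=1+O(\rho^{-2})$. The spherical solutions are therefore asymptotically flat for $\Lambda=0$ and asymptotically (A)dS otherwise. No value of $\alpha$ is exceptional, in contrast to \cite{SH}, where $\alpha^2=1$ and $\alpha^2=3$ are excluded.

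The family contains the earlier exact solutions. For constant $h$ and $\lambda=1$ it gives the Maxwell black holes of \cite{GHS,GZ,AAM}. For $\alpha=1$ we have $W=\cosh\Phi$. A term $m\propto B^4$ then enters $U$ with the factor
\[
5W^2+W_\Phi^2=3\cosh2\Phi+2 ,
\]
and the magnetic version of (\ref{f}) is the solution of \cite{Bak}. Theorem \ref{T2} explains why this factor had to be chosen there.

The solution of \cite{SH} appears at large dilaton. Set $\lambda=0$ and, for a constant $X$, write
\[
r=X^{-\gamma/2}\tilde r,\quad t=X^{\gamma/2}\tilde t,\quad b=-X^{1-\gamma/2}\tilde b,\quad f=X^{-\gamma}\tilde f,\quad\Phi=\tilde\Phi+\sigma\ln X ,
\]
with $\tilde b>0$ and $m=X^{-\gamma}\tilde m(D)+{\rm const}$. The metric and the field equations keep their form. As $X\to\infty$,
\[
x/X\to\tilde b/\tilde r,\qquad X^{-\gamma/2}W\to e^{\alpha\tilde\Phi}/(1+\alpha^2).
\]
The terms of $\tilde f$ without $\tilde m$ make up the general solution of (\ref{E3}) with $U_D=0$. Its two constants are $\kappa$ and the additive constant in $m$. By adjusting them with $X$, we can make these terms converge to any solution of the limiting equation. For $\alpha^2\neq1,3$ we obtain in this way, after dropping tildes and using (\ref{E2}),
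\begin{align*}
f&=k\,\frac{1+\alpha^2}{1-\alpha^2}\left(\frac rb\right)^\gamma-\frac{m_0}{r^{1-\gamma}}+\rho^2m,\\
U&=\frac{k\alpha^2e^{2\Phi/\alpha}}{(\alpha^2-1)b^2}+\frac{e^{2\alpha\Phi}}{(1+\alpha^2)^2}\left[2Dm_D+(\alpha^2-3)m\right],
\end{align*}
with $m_0$ an arbitrary constant. For $k=1$, equating the bracket to $(1+\alpha^2)^2(\Lambda+h_{\rm exp})$ gives the theory and the solution of \cite{SH}.

We now turn to explicit examples. For the exponential theory, two integrations by parts in (\ref{m}) give
\begin{equation}
m_{\rm exp}=-\frac13h_{\rm exp}+\frac43\beta^2we^{w/2}\left[2\,{}_1F_1\!\left(1;\frac54;\frac w4\right)-1\right]=D^2-\frac{D^4}{20\beta^2}+\cdots.
\end{equation}
For Born--Infeld theory, $h_{\rm BI}=2\beta^2(\sqrt{1+D^2/\beta^2}-1)$ and
\begin{equation}
m_{\rm BI}=-\frac13h_{\rm BI}+\frac43D^2\,{}_2F_1\!\left(\frac14,\frac12;\frac54;-\frac{D^2}{\beta^2}\right).
\end{equation}

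For the remainder of this section let $k=1$, $\kappa=0$, $\lambda>0$, $\Lambda\le0$ and $q\ne0$. Then $f>0$ at large $r$. At any fixed $r$, however, $f\to-\infty$ as $b\to0^+$, because $r_0\to\infty$. An event horizon therefore exists for all small $b>0$, and by (\ref{M}) every sufficiently large mass is realized. All fields are smooth for $r>b$, so the horizon is regular. Two choices of theory deserve mention.

\emph{Model A.} Take $\lambda=1$ and $h=\Lambda+h_{\rm exp}-D^2$. This is the unique coupling, in the sense of Theorem \ref{T2}, that is exponential electrodynamics at $\Phi=0$ and Maxwell--dilaton theory at weak field. Its Lagrangian begins
\begin{equation}
L=-V-e^{-2\alpha\Phi}F^2+\left(W^2+\tfrac15W_\Phi^2\right)e^{-8\alpha\Phi}\,\frac{(F^2)^2}{8\beta^2}+\cdots,
\end{equation}
whereas (\ref{LSH}) has $e^{2\alpha\Phi}$ in place of $W^2+\frac15W_\Phi^2$. The black hole is
\begin{equation}\label{fA}
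f=\left(1-\frac{r_0}r\right)x^{1-\gamma}-\frac\Lambda3\rho^2+\rho^2m_{\rm exp}\!\left(\frac q{\rho^2}\right)-\frac{q^2}{\rho^2}.
\end{equation}
It tends to the Gao--Zhang solution as $\beta\to\infty$, and to the dilaton-free exponential black hole as $\alpha\to0$ at fixed $b$.

In this model $E(D)$ is not invertible at very strong fields, so we check that the exterior can avoid them. From (\ref{hexp}),
\[
2\ \ge\ \partial_D^2h_{\rm exp}=\frac{2e^{-w/2}}{1+w}\ \ge\ 2-\frac{3D^2}{\beta^2}.
\]
Hence $h_{DD}\ge-3D^2/\beta^2$, and (\ref{m}) gives $m_{DD}\ge-3D^2/(5\beta^2)$. For $b>0$ we have $W\le x^{\gamma/2-1}$ and $|W_\Phi|\le\frac12x^{\gamma/2-1}$. Therefore
\[
U_{DD}\ge x^\gamma\left(2-\frac{63D^2}{20\beta^2x^2}\right).
\]
The ratio $|D|/x$ decreases outward. So $U_{DD}>0$ throughout the exterior if $|q|\le\frac34\beta\rho^2x$ at the horizon.

For $\Lambda=0$ and $r_0>b$, the horizon lies beyond $r_0$, because $m_{\rm exp}<D^2$. It then suffices that
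\[
|q|\le\tfrac34\,\beta\,r_0^2\,(1-b/r_0)^{1+\gamma}.
\]
Every nonextremal GHS black hole thus has an exact nonlinear counterpart in the theory (\ref{Act}) once $\beta$ exceeds an explicit value.

\emph{Model B.} Take $0<\lambda<1$ and $h=\Lambda+(1-\lambda)h_{\rm exp}$, or the same with $h_{\rm BI}$. By (\ref{m}), $m$ inherits the convexity of $h$. The electric energy $U(\Phi,D)-U(\Phi,0)$ is then positive and strictly convex in $D$ for all $\Phi$, and $L$ is defined for every electric field. Here $m>0$, so (\ref{f}) shows that a horizon $r_+$ requires
\begin{equation}\label{hB}
0<b<r_+<r_0 .
\end{equation}

\section{Conserved and thermodynamic quantities}\label{Therm}

Extensive quantities are quoted for a surface $d\Omega_k^2$ of area $4\pi$. For $\Lambda=0$ and $k=1$, the constant $M$ in (\ref{M}) is the ADM mass. For $\Lambda<0$ the dilaton has mass squared $2\Lambda/3$, and the relation $\phi_2\propto\phi_1^2$ in (\ref{BC}) is an AdS-invariant boundary condition. With such a condition the mass is again read from $g_{tt}$ \cite{AAMa}, and it equals $M$.

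At a nondegenerate horizon $r_+$ the charge, entropy, temperature and electric potential are
\begin{equation}\label{thermo}
Q=q,\qquad S=\pi\rho_+^2,\qquad T=\frac{k-\rho^2U}{4\pi\rho W}\bigg|_{r_+},\qquad
\Psi=\left[\frac{\lambda q}r+\frac12\rho Wm_D\right]_{r_+}.
\end{equation}
The temperature $f'(r_+)/4\pi$ has been evaluated with (\ref{E2}). The potential $\Psi=\int_{r_+}^\infty E\,dr$ comes from (\ref{At}).

To prove the first law, regard $f$ and $\Phi$ as functions of $\rho$. By (\ref{id}), Eqs.~(\ref{E2}) and (\ref{E4}) become
\begin{align}
W^2(\rho f)_\rho-W_\Phi^2f+\rho^2U&=k,\label{F1}\\
2WW_\Phi(\rho f)_\rho-2W_\Phi W_{\Phi\Phi}f+\rho^2U_\Phi&=0.\label{F2}
\end{align}
The second equation says that the left side of the first is stationary with respect to its explicit dependence on $\Phi$. Let $\delta$ be any variation of $(b,q)$ at fixed $\rho$. Then $\delta\Phi$ drops out of the variation of (\ref{F1}), leaving $W^2(\rho\,\delta f)_\rho-W_\Phi^2\delta f=-U_D\,\delta q$. Equivalently,
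\begin{equation}\label{var}
(\rho W\delta f)'=-2E\,\delta q .
\end{equation}
At infinity $\rho W\delta f\to-2\delta M$, by (\ref{M}). At the horizon $W\delta f=-4\pi T\delta\rho_+$, so $\rho W\delta f=-2T\delta S$. Integrating (\ref{var}) gives
\begin{equation}
dM=T\,dS+\Psi\,dQ
\end{equation}
for every $h$, $\alpha$, $\lambda$ and $\kappa$.

A Smarr-type formula follows from (\ref{E3}), which can be written as
\[
\left[\rho^4(f/\rho^2)'+2kr\right]'=4qE .
\]
At the horizon the bracket equals $4TS+2kr_+$. At infinity it tends to $6M+k\gamma b$, because $\rho W=r-\gamma b/2+O(1/r)$. Hence
\begin{equation}
3M=2TS+2\Psi Q+k\left(r_+-\tfrac12\gamma b\right).
\end{equation}

\section{Radial stability}\label{Stab}

Radial stability of the Maxwell members of the family has been studied numerically \cite{ABHRS,ABGR}, and that of the quartic magnetic solution was examined in \cite{Bak}. We now decide it exactly for the whole family.

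We consider perturbations that preserve the symmetry of $d\Omega_k^2$. The exterior is a region $f>0$ that extends from the event horizon to infinity or to a cosmological horizon. For $\Lambda<0$ the perturbations are required to preserve the relation between $\phi_2$ and $\phi_1$ in (\ref{BC}).

\begin{theorem}\label{T4}
A black hole of Theorem \ref{T1} has an exponentially growing radial mode if and only if
\begin{equation}\label{C}
C\equiv b\left(\frac{\partial M}{\partial b}\right)_q=\frac12\left[k(1-\gamma)b-r_0+\kappa b^3\right]>0 .
\end{equation}
\end{theorem}

\noindent\emph{Proof.} Write the metric as $-N\Sigma^2dt^2+d\rho^2/N+\rho^2d\Omega_k^2$ and put $y=\rho\Phi_\rho$. The Gauss law still gives $D=q/\rho^2$ with constant $q$. Omitting terms quadratic in time derivatives, the field equations are
\begin{gather}
(\rho N\Sigma)_\rho=\Sigma(k-\rho^2U),\qquad\Sigma_\rho=\Sigma y^2/\rho,\qquad N_t=-2Ny\Phi_t,\label{con}\\
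\frac{\rho^2}{N\Sigma^2}\Phi_{tt}=\rho Ny_\rho+(k-\rho^2U)y-\frac12\rho^2U_\Phi .\label{dyn}
\end{gather}
On the background, $\Sigma=1/W$, $N=fW^2$ and $y=-W_\Phi/W=\sigma b/s$.

Put $\delta\Phi=u$ and $\delta N=-2Nyu+\eta$. Linearizing (\ref{dyn}) gives
\begin{equation}\label{lin}
\frac{\rho^2}fu_{tt}=(\rho^2fu')'-\mathcal Pu+\rho y_\rho\,\eta,\qquad
\mathcal P=\rho^2\left(yU_\Phi+\tfrac12U_{\Phi\Phi}\right)+2\rho Nyy_\rho .
\end{equation}
The last equation in (\ref{con}) gives $\eta_t=0$, so a growing mode has $\eta=0$. Conversely, let $u$ solve (\ref{lin}) with $\eta=0$. The second equation in (\ref{con}) determines $\delta\Sigma$, and the first then holds by virtue of the background dilaton equation. Thus $u$ extends to a solution of all the linearized equations.

To simplify $\mathcal P$, we apply (\ref{lin}) to the static variation $\delta=b\,\partial_b$ at fixed $\rho$ and $q$. Since $\Phi$ depends only on $\rho/b$, this variation has $u=-y$. From $N=fW^2$ it has $\eta=W^2\delta f$. By (\ref{var}) and (\ref{M}), $\rho W\delta f=-2C$. Therefore $\rho y_\rho\eta=-2Cy'$, and since $y'=-y/s$ we obtain
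\begin{equation}
\mathcal P=\frac{(\rho^2fy')'}y-\frac{2C}s .
\end{equation}

Now set $u=y\chi(r)e^{-i\omega t}$ and $dr_*=dr/f$. Equation (\ref{lin}) with $\eta=0$ becomes
\begin{equation}\label{SL}
-\frac d{dr_*}\left(p\,\frac{d\chi}{dr_*}\right)-\frac{2Cf}{s^3}\,\chi=\omega^2p\,\chi,\qquad p=\frac{\rho^2}{s^2}.
\end{equation}
This substitution is an exact instance of the $S$-deformation method \cite{Kim}.

On the exterior, $p$ is bounded above and away from zero, and $f/s^3$ is bounded and tends to zero at both ends. At an AdS boundary $r_*$ is finite. The linearized boundary condition there says that $u$ is proportional to $y$ through order $\rho^{-2}$, which means $d\chi/dr_*=0$. Hence (\ref{SL}) is a self-adjoint problem with no negative essential spectrum. Its quadratic form is
\[
\mathcal Q[\chi]=\int p\left|\frac{d\chi}{dr_*}\right|^2dr_*-2C\int\frac{|\chi|^2}{s^3}\,dr .
\]
If $C\le0$, then $\mathcal Q\ge0$ and there is no growing mode.

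If $C>0$, take $\chi=1$ on a large interval of $r_*$, and let it fall linearly to zero over a length $\ell$ towards each infinite end. No cutoff is needed at an AdS boundary. The first term is $O(1/\ell)$, while the second is bounded above by a negative constant. So $\mathcal Q<0$ for large $\ell$, and there is an eigenvalue $\omega^2<0$. $\square$

\medskip
The criterion (\ref{C}) does not contain $h$. The nonlinear electrodynamics decides which pairs $(b,q)$ describe black holes, but not which of those are radially stable. For $k=1$, $\kappa=0$ and $b>0$, stability is equivalent to
\begin{equation}
\lambda(1+\alpha^2)^2q^2\ \ge\ (1-\alpha^2)\,b^2 .
\end{equation}
This holds for every such black hole when $\alpha\ge1$ and $\lambda>0$. It also holds whenever $r_0>b$. The latter case covers all black holes of Model B, by (\ref{hB}), and the counterparts of the nonextremal GHS solutions in Model A.

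\section{Closing remarks}

We have shown that every nonlinear electrodynamics can be coupled to a dilaton so that the theory has exact, asymptotically flat or (A)dS solutions with free mass and charge. They include black holes for every $\alpha>0$, and the construction works in all dimensions from four upward. The solutions of \cite{SH} and \cite{Bak} are, respectively, a limit and a special case. In four dimensions, Theorem \ref{T2} shows that (\ref{U}) exhausts the analytic theories solved by this ansatz. The first law holds throughout the family, and radial stability is decided by the sign of $b\,\partial M/\partial b$.

The coupling (\ref{U}) is selected by solvability, and we have not derived it from string theory. Equation (\ref{nogo}) excludes solutions of (\ref{LSH}) only within the ansatz (\ref{ans}); it says nothing about asymptotically flat solutions of another form. Theorem \ref{T4} concerns radial modes only. Nonspherical perturbations, dyonic charges and rotation are natural next problems for this family.

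\begin{thebibliography}{99}
\bibitem{BI} M. Born and L. Infeld, Proc. R. Soc. A {\bf 144}, 425 (1934).
\bibitem{Soleng} H. H. Soleng, Phys. Rev. D {\bf 52}, 6178 (1995).
\bibitem{Hendi} S. H. Hendi, JHEP {\bf 03} (2012) 065.
\bibitem{SH} A. Sheykhi and S. Hajkhalili, arXiv:1504.04009.
\bibitem{SK} A. Sheykhi and A. Kazemi, arXiv:1506.01786.
\bibitem{Yaz} S. S. Yazadjiev, arXiv:hep-th/0504152.
\bibitem{SRM} A. Sheykhi, N. Riazi and M. H. Mahzoon, arXiv:hep-th/0605043.
\bibitem{GM} G. W. Gibbons and K. Maeda, Nucl. Phys. B {\bf 298}, 741 (1988).
\bibitem{GHS} D. Garfinkle, G. T. Horowitz and A. Strominger, Phys. Rev. D {\bf 43}, 3140 (1991).
\bibitem{GZ} C. J. Gao and S. N. Zhang, Phys. Rev. D {\bf 70}, 124019 (2004).
\bibitem{Lu} H. L\"u, arXiv:1306.2386.
\bibitem{Ana} A. Anabal\'on, JHEP {\bf 06} (2012) 127.
\bibitem{AAM} A. Anabal\'on, D. Astefanesei and R. Mann, arXiv:1308.1693.
\bibitem{FLW} X.-H. Feng, H. L\"u and Q. Wen, arXiv:1312.5374.
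\bibitem{BGV} J. Barrientos, P. A. Gonz\'alez and Y. V\'asquez, arXiv:1603.05571.
\bibitem{Tah} T. Tahamtan, arXiv:2006.02810.
\bibitem{Kar} T. Karakasis \emph{et al.}, arXiv:2207.13146.
\bibitem{HS} S. Hajkhalili and A. Sheykhi, arXiv:1801.05697.
\bibitem{Bak} A. Bakopoulos, T. Karakasis, N. E. Mavromatos, T. Nakas and E. Papantonopoulos, arXiv:2402.12459.
\bibitem{Li} S.-Y. Li, Y. S. Myung, D.-C. Zou and Y.-X. Wang, arXiv:2609.28928.
\bibitem{Chen} Y.-Q. Chen \emph{et al.}, arXiv:2610.15508.
\bibitem{Zhang} C.-M. Zhang \emph{et al.}, arXiv:2611.27195.
\bibitem{Pleb} J. Pleba\'nski, \emph{Lectures on Non-linear Electrodynamics} (NORDITA, Copenhagen, 1970).
\bibitem{AAMa} A. Anabal\'on, D. Astefanesei and C. Mart\'inez, Phys. Rev. D {\bf 91}, 041501 (2015).
\bibitem{ABHRS} D. Astefanesei \emph{et al.}, arXiv:1912.02192.
\bibitem{ABGR} D. Astefanesei \emph{et al.}, arXiv:2009.01854.
\bibitem{Kim} M. Kimura, arXiv:1706.01447.
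\end{thebibliography}

\end{document}
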